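\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\e}{\mathbf e}
\newcommand{\wh}{\widehat}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{remark}{Remark}

\begin{document}

\title[]{\sc An indicator function with uniformly small spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a set of finite measure on $\R$ whose indicator function has
spectrum of uniform density zero. This answers a question of Nazarov and
Olevskii. The maximal measure of the spectrum in an interval of length $R$
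may grow arbitrarily slowly, which is best possible.
\end{abstract}
\maketitle

\section{The result}

Let a non-trivial function $F\in L^2(\R)$ vanish almost everywhere outside
a set $S$ of finite Lebesgue measure $|S|$. Its spectrum $Q$ is the closed
support of the continuous function $\wh F$. We are interested in how small
$Q$ can be.

A well-known form of the uncertainty principle, due to Benedicks
\cite{Ben} and Amrein and Berthier \cite{AB}, states that $|Q|=\infty$
(see also \cite{HJ}).

In the opposite direction, Kargaev \cite{Kar} showed that $Q$ may omit an
interval, even for $F=1_S$, and Kargaev and Volberg \cite{KV} showed that
it may omit a set of infinite measure.

Nazarov and Olevskii \cite{NO} constructed an indicator function for which
$|Q\cap(-R,R)|$ grows as slowly as one wishes. Kislyakov \cite{Kis} proved
that such an example can be obtained by a small correction of any given set
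of finite measure. Kislyakov and Perstneva \cite{KP} added a uniform bound
for the partial Fourier integrals.

These three constructions place the spectrum in a set containing
arbitrarily long intervals, so they give no non-trivial estimate that is
uniform over translations. It was asked in \cite{NO} whether $Q$ can have
\emph{uniform} density zero, that is, whether one can have
$$
\sup_{x\in\R}|Q\cap(x-R,x+R)|=o(R)\quad\text{as }R\to\infty .
$$
We show that one can, and we describe all the possible uniform bounds.

\begin{theorem}
Let $h$ be a non-decreasing unbounded function on $(0,\infty)$ such that
$h(R)\ge R$ for all sufficiently small $R$. Then there is a set
$S\subset\R$, $0<|S|<\infty$, such that the spectrum $Q$ of $1_S$ satisfies
\begin{equation}\label{main}
|Q\cap I|\le h(|I|)
\end{equation}
for every bounded interval $I$.

Moreover, given $\varepsilon>0$ and a set $S_0$ of finite positive measure,
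one can find $S$ such that $|S|=|S_0|$, $|S\triangle S_0|<\varepsilon$, and
\eqref{main} holds for all sufficiently long intervals.
\end{theorem}

Both conditions on the size of $h$ are necessary, even if $1_S$ is replaced
by an arbitrary non-trivial $F$ as above, because $Q$ has infinite measure
and contains an interval.

As in \cite{NO}, rapidly oscillating factors play the role of independent
random variables. Here we first construct an indicator function on
$\R\times\T^{\N}$, and restrict it to a line only at the end. The central
step is a fixed point argument, which produces indicator functions whose
Fourier coefficients in the torus variables all have spectra of bounded
measure.

\section{Proof}

\subsection{}
Put $e(x)=e^{2\pi ix}$ and $\T=\R/\Z$. By a torus we mean a group
$\Omega=\T^J$, with $J$ at most countable, equipped with the Haar
probability measure. Its characters are indexed by the set $\Z^{(J)}$ of
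finitely supported integer vectors. The coordinate vectors are denoted by
$\e_i$. For $F\in L^1(\R\times\Omega)$ we write
$\E F(t)=\int_\Omega F(t,\omega)\,d\omega$ and
$$
\wh F(\xi,m)=\int_\R\int_\Omega F(t,\omega)\,e(-\xi t-m\cdot\omega)\,
d\omega\,dt .
$$
The closed supports of the continuous functions $\wh F(\cdot,m)$,
$m\in\Z^{(J)}$, will be called the \emph{sections} of $F$. For a real
vector $a$, the function $F(t,\omega-ta)$ has Fourier transform
$\wh F(\xi+m\cdot a,m)$. So its sections are translates of those of $F$.

We call $F$ \emph{$D$-sparse} if each of its sections can be covered by $D$
closed intervals of length $2$. We call $F$ a \emph{packing function} if it
takes only the values $0$ and $1$, and
$$
\sum_{n\in\Z}F(t+n,\omega)\le1\quad\text{almost everywhere.}
$$
Both classes are closed in $L^1$. (For the first one, fix $m$ and pass to a
subsequence along which the centers of the $D$ intervals converge in
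$[-\infty,+\infty]$.)

The following statement is proved in \ref{s:atoms}--\ref{s:prop}. The
theorem is deduced from it in \ref{s:iter}--\ref{s:end}.

\begin{proposition}
For every $\varepsilon\in(0,1)$ there are a number $L$ and a packing
function $U$ such that $\int_{-1}^1\E U>1-\varepsilon$, and each section of
$U$ can be covered by one interval of length $L$ together with at most $L$
intervals of total length at most $\varepsilon$.
\end{proposition}

\subsection{}\label{s:atoms}
Throughout, $C$ denotes absolute constants. Let $\rho(t)=(1+t^2)^{-1}$, so
that
\begin{equation}\label{rho}
\rho(t-s)\le2(1+s^2)\rho(t),\qquad \rho*\rho\le C\rho .
\end{equation}
Let $\V$ be the Banach space of continuous functions $g$ on $\R$ with
spectrum in $[-1,1]$ and $\|g\|_\V:=\sup|g|/\rho<\infty$. Fix a real
Schwartz function $\chi$ such that $\wh\chi=1$ on $[-1,1]$ and $\wh\chi=0$
outside $[-2,2]$. For $g\in\V$ we have $g=g*\chi$, whence
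\begin{equation}\label{bern}
|g'|+|g''|\le C\|g\|_\V\,\rho,\qquad
\|g(\cdot-s)-g\|_\V\le C|s|\,\|g\|_\V\quad(|s|\le1).
\end{equation}
Fix also $\phi\in\V$ with $\phi\ge\rho$, for instance a multiple of
$\rho*(\frac{\sin\pi t}{\pi t})^2$.

An \emph{atom} of frequency $\lambda\in\Z$ is a function
\begin{equation}\label{atom}
A(t,\omega)=e(\lambda t)\,g(t,\omega-ta),
\end{equation}
where $a\in\Z^{(J)}$ and $g$ is a Borel function with
$\|g(\cdot,\omega)\|_\V\le1$ for all $\omega$. Each atom is considered
together with a fixed representation \eqref{atom}. An atom is $1$-sparse,
and its real part is $2$-sparse.

Let $\W$ be the space of all pointwise sums $F=\sum c_kA_k$, where the
$A_k$ are atoms, $c_k\ge0$ and $\sum c_k<\infty$. The infimum of $\sum c_k$
over such representations is denoted by $\|F\|_\W$.

\begin{lemma}\label{smooth}
Let $F$ be a Borel function and let $a\in\Z^{(J)}$. Suppose that, for every
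$\omega$, the function $t\mapsto F(t,\omega+ta)$ is smooth and its
derivatives of orders $0,1,2$ are bounded in modulus by $K\rho(t)$. Then
$\|F\|_\W\le CK$.
\end{lemma}

\begin{proof}
Take a Schwartz function $\psi$ with spectrum in $[-1,1]$ such that
$\sum_{j\in\Z}\wh\psi(\xi-j)=1$. Put $f(t,\omega)=F(t,\omega+ta)$. Then
$f=\sum_je(jt)g_j$, where
$$
g_j(t,\omega)=\int_\R f(s,\omega)\,\psi(t-s)\,e(-js)\,ds .
$$
Two integrations by parts and \eqref{rho} give
$\|g_j(\cdot,\omega)\|_\V\le CK/(1+j^2)$.
\end{proof}

Every atom is continuous along some direction. Nevertheless, $\W$ contains
non-trivial indicator functions.

\begin{lemma}\label{basic}
Let $0<\eta\le1$ and $0<\varepsilon<1$. There is $B\in\W$ on
$\R\times\T^\N$ with the following property. For all $\omega$ in a set of
measure greater than $1-\varepsilon$, the function $B(\cdot,\omega)$ is the
indicator of a half-open interval of length $\eta$ with center in
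$[-\eta/4,\eta/4]$. For all other $\omega$ it is zero.
\end{lemma}

\begin{proof}
Identify $\T$ with $[-\frac12,\frac12)$. Let $v_i$ be the indicator of
$\{|\theta|\le\frac12-\frac{\varepsilon}{4i^2}\}$. Choose
$H_i\in C_c^\infty(-\frac12,\frac12)$ with $v_i\le H_i\le1$ whose first two
derivatives are $O(i^4)$. (The constants in $O$ depend on $\varepsilon$ and
$\eta$.) Put $a_i=\lceil4/\eta\rceil\,i^2$ and
$$
X(\omega)=\sum_{i\ge1}\frac{\omega_i}{a_i},\qquad
B(t,\omega)=1_{[-\eta/2,\eta/2)}(t-X(\omega))\prod_{i\ge1}v_i(\omega_i).
$$
Then $|X|\le\eta/4$, and the product vanishes on a set of measure less than
$\varepsilon$. It remains to show that $B\in\W$.

Since $|v_i-\frac12H_i|\le\frac12$, we have the telescoping identity
$$
\prod_{i\ge1}v_i=\sum_{n\ge1}\Bigl[\,\prod_{i<n}\bigl(v_i-\tfrac12H_i\bigr)
\Bigr]\cdot\tfrac12H_n\cdot\prod_{i>n}v_i ,
$$
in which the factors with index $i$ are evaluated at $\omega_i$.
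Accordingly, $B=\sum_nB_n$. Put $X_n=X-\omega_n/a_n$, and extend $H_n$ by
zero to $\R$. Then
\begin{multline}\label{flow}
B_n(t,\omega+ta_n\e_n)\\
=\gamma_n(\omega)\sum_{l\in\Z}H_n(\omega_n+a_nt-l)\,
1_{[-\eta/2,\eta/2)}\Bigl(\frac{l-\omega_n}{a_n}-X_n(\omega)\Bigr),
\end{multline}
where $|\gamma_n|\le2^{-n}$. The last factor does not depend on $t$. So
\eqref{flow} is a smooth function of $t$. It vanishes for $|t|>1$, and its
derivatives of orders $0,1,2$ are $O(n^82^{-n})$. By Lemma \ref{smooth},
$\sum_n\|B_n\|_\W<\infty$.
\end{proof}

\subsection{}
A function in $\W$ is the sum of a sparse function and a small tail. We
shall multiply the terms of the tail by functions of new variables that
have mean zero, are constant on a large set, and have almost disjoint
spectra. Multipliers of this kind are familiar from Menshov-type theorems;
see \cite{KO}. We need a version in which only one term survives at each
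point outside the large set.

\begin{lemma}\label{walk}
Let $c_k\ge0$ and $\sum_{k\ge1}c_k\le\delta\le\frac12$. There is a
partition of a torus into measurable sets $E_0$ and $E_k^\pm$ $(k\ge1)$
such that $\alpha:=|E_0|\ge1-2\delta$, the functions
$$
f_k=c_k1_{E_0}+1_{E_k^+}-1_{E_k^-}
$$
have mean zero, and each character belongs to the spectra of at most two of
them.
\end{lemma}

\begin{proof}
We define a random walk in $\ell^1$ starting at $x_0=0$. Each step chooses
between two points, with the probabilities that make the mean increment
zero.

Put $x_k=\sum_{i\le k}c_i\e_i$. From $x_{k-1}$ the walk moves either to
$x_k$ or to $x_{k-1}-(1-\|x_{k-1}\|_1)\e_k$. The second move has
probability at most $2c_k$. Let $E_0$ be the event that it is never made.
On this event the walk converges to $(c_k)_{k\ge1}$.

Otherwise the walk arrives at a finitely supported vector $y$ of norm $1$.
As long as there is more than one non-zero coordinate, take the first two
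of them, $(y_i,y_j)$, and replace this pair by
$$
\bigl((|y_i|+|y_j|)\operatorname{sgn}y_i,\,0\bigr)\quad\text{or}\quad
\bigl(0,\,(|y_i|+|y_j|)\operatorname{sgn}y_j\bigr).
$$
After finitely many steps the walk stops at one of the points $\pm\e_k$.
Call this event $E_k^\pm$. In all cases the final position is
$(f_k)_{k\ge1}$.

The finite histories $\nu$ of the walk form a countable tree. Let the step
made after the history $\nu$ be decided by its own variable
$\zeta_\nu\in\T$. Then
$$
(f_k(\zeta))_{k\ge1}=\sum_\nu1_\nu(\zeta)\,\varphi_\nu(\zeta_\nu)\,d_\nu .
$$
Here $1_\nu$ indicates that the history $\nu$ occurs, $\varphi_\nu$ has mean
zero, and the constant vector $d_\nu$ has at most two non-zero coordinates.
Summed level by level, the series converges boundedly in each coordinate.

A character in the spectrum of $1_\nu\varphi_\nu$ involves $\zeta_\nu$
non-trivially, and otherwise involves only the variables of the
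predecessors of $\nu$. So these spectra are pairwise disjoint and omit the
trivial character. The lemma follows.
\end{proof}

Keep the notation of Lemma \ref{walk}, and suppose that
$$
B=M+\sum_kc_kG_k\quad\text{on }\R\times\Omega .
$$
Suppose also that we are given functions $V_k^\pm(t,\omega,\omega_k^\pm)$,
each depending on \emph{its own} group $\omega_k^\pm$ of additional torus
variables. All these functions are assumed to be uniformly bounded in
$L^1$. Define
\begin{equation}\label{glue}
F=1_{E_0}(\zeta)\,B+\sum_{k,\pm}1_{E_k^\pm}(\zeta)\,V_k^\pm .
\end{equation}
If $B$ and all $V_k^\pm$ are packing functions, then so is $F$.

\begin{lemma}\label{gluing}
Assume that $\int V_k^\pm\,d\omega_k^\pm=w\pm G_k$ for all $k$, where
$w\in L^1(\R)$. Then $\E F=\alpha\,\E M+(1-\alpha)w$. Each section of $F$
is contained either in a section of a single $V_k^\pm$, or in the union of
a section of $M$, the spectrum of $w$, and one section of each of two
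functions $G_k$.
\end{lemma}

\begin{proof}
If a character involves the group $\omega_k^\pm$, then only the
corresponding term of \eqref{glue} contributes to the Fourier coefficient.
This gives the first alternative. If it involves none of these groups, we
may first average over all of them, which turns $F$ into
$$
1_{E_0}(\zeta)\,M+(1-1_{E_0}(\zeta))\,w+\sum_kf_k(\zeta)\,G_k .
$$
Now apply Lemma \ref{walk}.
\end{proof}

\subsection{}
The functions $V_k^\pm$ will be supplied by the next lemma.

\begin{lemma}\label{fixed}
There are absolute constants $D\ge5$ and $\kappa>0$ with the following
property. For every atom $A(t,\omega)$ there is a $D$-sparse packing
function $V(t,\omega,\omega')$ such that
$$
\int V\,d\omega'=\kappa\,(2\phi+\Re A).
$$
\end{lemma}

\begin{proof}
Let $\eta\le\frac12$ be a small absolute constant, to be fixed below, and
put $\kappa=\eta^3$. Take $B$ from Lemma \ref{basic} with this $\eta$ and
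with $\varepsilon=\frac12$. For $\lambda\in\Z$ consider the packing
function
$$
B_\lambda(t,\omega,\tilde\omega)
=B(t,\omega)\sum_{n\in\Z}B(\lambda t+n,\tilde\omega).
$$
Its mean $b_\lambda=\E B_\lambda$ takes values in $[0,1]$. It vanishes
unless both $|t|$ and $\operatorname{dist}(\lambda t,\Z)$ are at most
$\eta$, and it is at least $\frac14$ when both are less than $\eta/4$.
Hence
$$
\beta_\lambda:=\int_\R b_\lambda\ge\eta^2/32 .
$$

By the Poisson formula, the $1$-periodization in $s$ of an atom
$e(js)g(s,\tilde\omega-sa)$ equals $e(js)\gamma(\tilde\omega-sa)$, where
$\gamma(\cdot)=\int_\R g(s,\cdot)\,ds$ and $|\gamma|\le\pi$. If we put
$s=\lambda t$ and multiply by an atom in the variables $(t,\omega)$, we get
$\pi$ times an atom. So $B_\lambda$ is a sum of atoms with summable
coefficients that do not depend on $\lambda$. Taking real parts and
separating finitely many terms, we obtain
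$$
B_\lambda=M_\lambda+\sum_kc_k\,\kappa\Re A_{\lambda,k},\qquad
\sum_kc_k\le\kappa ,
$$
where the $A_{\lambda,k}$ are atoms, $M_\lambda$ is real and $D'$-sparse,
and neither $D'$ nor the numbers $c_k\ge0$ depend on $\lambda$. Put
$D=D'+5$.

Apply Lemma \ref{walk} to these $c_k$, and set
$$
u_\lambda=\alpha\,\E M_\lambda+(1-\alpha)\,2\kappa\phi .
$$
This function is real and $D$-sparse. Since $1-\alpha\le2\kappa$, we have
$|u_\lambda-b_\lambda|\le C\kappa\rho$.

For $\mu\in\{0,\lambda\}$ define an operator on $\V$ by
$$
K_{\lambda,\mu}\,g(t)=\frac1{\beta_\lambda}\int_\R g(t-s)\,e(-\mu s)\,
u_\lambda(s)\,ds .
$$
Where $b_\lambda(s)\ne0$, we have $|s|\le\eta$ and
$|e(-\mu s)-1|\le2\pi\eta$. Therefore \eqref{rho} and \eqref{bern} give
$$
\|K_{\lambda,\mu}-\operatorname{Id}\|\le C\eta+C\kappa/\beta_\lambda
\le C\eta .
$$
For small $\eta$, the inverse exists and satisfies a bound of the same
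form.

Given an atom \eqref{atom} on any torus, put
$$
p(s,\omega)=\frac{\kappa}{\beta_\lambda}\Bigl[2(K_{\lambda,0}^{-1}\phi)(s)
+\Re\bigl(e(\lambda s)\,(K_{\lambda,\lambda}^{-1}g(\cdot,\omega))(s)\bigr)
\Bigr].
$$
The expression in the square brackets lies between $(1-C\eta)\rho(s)$ and
$C\rho(s)$, and $\kappa/\beta_\lambda\le32\eta$. We now fix $\eta$ so small
that $p\ge0$ and $\int_\R p(s,\omega)\,ds\le1$ for every atom and every
$\omega$. By the definition of $K_{\lambda,\mu}$,
\begin{equation}\label{deconv}
\int_\R p(s,\omega)\,u_\lambda(t-s)\,ds
=\kappa\bigl[2\phi(t)+\Re\bigl(e(\lambda t)g(t,\omega)\bigr)\bigr].
\end{equation}

Let $\theta\in(0,1)$ be one more torus variable, and put
$$
Y(\omega,\theta)=\inf\Bigl\{y:\int_{-\infty}^yp(s,\omega)\,ds>\theta\Bigr\},
\qquad\inf\emptyset=+\infty .
$$
The distribution of $Y(\omega,\cdot)$ on $\R$ has density
$p(\cdot,\omega)$. For $U\in L^1(\R\times\T^\N)$ define
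$$
\Gamma_AU(t,\omega,\theta,z)=U\bigl(t-Y(\omega-ta,\theta),\,z\bigr),
$$
the value being $0$ when $Y=+\infty$. The linear operator $\Gamma_A$ has
the following properties.
\begin{itemize}
\item[(i)] It does not increase the $L^1$ norm, and it preserves
$D$-sparseness. Indeed, this is true of $U\mapsto U(t-Y(\omega,\theta),z)$,
since each section of the latter function lies in a section of $U$. The
substitution $\omega\mapsto\omega-ta$ preserves the norm and only
translates the sections.
\item[(ii)] It preserves the class of packing functions, because
$\omega-ta$ is $1$-periodic in $t$.
\item[(iii)] If $\E U=u_\lambda$, where $\lambda$ is the frequency of $A$,
then by \eqref{deconv}
$$
\iint\Gamma_AU\,d\theta\,dz=\kappa\,(2\phi+\Re A).
$$
\end{itemize}
So it suffices to find, for every $\lambda\in\Z$, a $D$-sparse packing
function $U_\lambda$ with $\E U_\lambda=u_\lambda$.

Consider the Banach space of families $\mathbf U=(U_\lambda)_{\lambda\in\Z}$
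of functions on $\R\times\T^\N$, with the norm $\sup_\lambda\|U_\lambda\|_1$.
Define $(\mathcal T\mathbf U)_\lambda$ by formula \eqref{glue}, with
$B_\lambda$ in place of $B$ and with
$$
V_k^\pm=\Gamma_{\pm A_{\lambda,k}}U_{j(\lambda,k)},
$$
where $j(\lambda,k)$ is the frequency of $A_{\lambda,k}$. Each $V_k^\pm$
uses its own copy of the variables $(\theta,z)$. The resulting function
depends on $t$ and on countably many torus variables, which we relabel by
$\N$ in a fixed way.

By (i), the map $\mathcal T$ is a contraction with constant $1-\alpha<1$.
By (ii), it preserves the set of families of packing functions. By (i),
(iii) and Lemma \ref{gluing} (with $w=2\kappa\phi$), it also preserves the
set of families in which each $U_\lambda$ is $D$-sparse and
$\E U_\lambda=u_\lambda$. Both sets are closed. The first contains the zero
family, and the second contains $(u_\lambda)$. Hence the unique fixed point
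of $\mathcal T$ belongs to both.
\end{proof}

\subsection{}
The $D$ intervals covering a section may be arbitrarily far apart. To make
all but one of the intervals short, we need a main part whose sections have
bounded diameter. For this we use the Chebyshev approximation of a product
of $0$--$1$ variables by a polynomial of low degree, known from \cite{NS}.

\begin{lemma}\label{single}
For any $\varepsilon,\delta\in(0,1)$ there are a packing function $B^*$, a
real integrable function $M$ and a number $L$ such that
$$
\int_{-1}^1\E B^*>1-\varepsilon,\qquad\|B^*-M\|_\W<\delta ,
$$
and every section of $M$ has diameter at most $L$.
\end{lemma}

\begin{proof}
Take $B$ from Lemma \ref{basic}, with $\eta=1$ and with $\varepsilon/2$ in
place of $\varepsilon$. Let $d=2n+1$. Let $v$ be the indicator of
$\{|\theta|\le\frac12-\frac\varepsilon{4d}\}$, and choose
$H\in C_c^\infty(-\frac12,\frac12)$ with $v\le H\le1$. Introduce new
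variables $\theta_1,\dots,\theta_d\in[-\frac12,\frac12)$ and put
$$
Z(t,\omega,\theta)=B\Bigl(t-\frac{\theta_1+\dots+\theta_d}{2d},\,\omega
\Bigr),\qquad B^*=Z\prod_{i=1}^dv(\theta_i).
$$
Then $B^*$ is a packing function, it vanishes for $|t|>1$, and its integral
exceeds $1-\varepsilon$.

Translating an atom in $t$ by a Borel function of $\theta$ bounded by
$\frac14$ gives at most $C$ times an atom. Hence, for every bounded Borel
function $f(\theta)$,
\begin{equation}\label{mult}
\|fZ\|_\W\le C\,\|B\|_\W\sup|f| .
\end{equation}
Let $T_n$ be the Chebyshev polynomial of degree $n$, and put
$$
q(y)=T_n\Bigl(\frac{n+1-y}n\Bigr)\Big/\,T_n\Bigl(1+\frac1n\Bigr).
$$
Since $T_n(1+\frac1n)\ge1+\frac1nT_n'(1)=1+n$, we have $|q|\le1/n$ on
$[1,d]$, while $q(0)=1$. By \eqref{mult}, the function
$$
M'=Z\cdot q\Bigl(\sum_{i=1}^d(1-v(\theta_i))\Bigr)\prod_{i=1}^dH(\theta_i)
$$
satisfies $\|B^*-M'\|_\W\le C\|B\|_\W/n$. Fix $n$ so that this is less than
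$\delta/2$.

Since $\deg q=n$ and $v^2=vH=v$, the function $M'$ is a real linear
combination of the functions
$$
Z_\Lambda=Z\prod_{i\in\Lambda}H(\theta_i)\prod_{i\notin\Lambda}v(\theta_i),
\qquad\Lambda\subset\{1,\dots,d\},\quad\#\Lambda\ge n+1 .
$$
Let $i\in\Lambda$. The computation \eqref{flow} shows that $Z_\Lambda$ is
infinitely differentiable along the flow
$(t,\theta)\mapsto(t+s,\theta+2ds\,\e_i)$, and that each of its derivatives
along this flow is $O(\rho(t))$. For $N\ge1$ put
$$
\Pi_iF(t,\omega,\theta)=\int_\R F(t-s,\omega,\theta-2ds\,\e_i)\,
N\chi(Ns)\,ds .
$$
These operators commute with all $d$ flows, and by \eqref{rho} they
preserve bounds of the form $O(\rho(t))$, uniformly in $N$. Write
$$
Z_\Lambda-\Bigl(\prod_{i\in\Lambda}\Pi_i\Bigr)Z_\Lambda
=\sum_{i\in\Lambda}(\operatorname{Id}-\Pi_i)
\Bigl(\prod_{j\in\Lambda,\ j<i}\Pi_j\Bigr)Z_\Lambda .
$$
Since $\int\chi=1$, the $i$-th term and its first two derivatives along the
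$i$-th flow are $O(\rho(t)/N)$. By Lemma \ref{smooth}, the sum tends to
zero in $\W$ as $N\to\infty$. Let $M$ be obtained from $M'$ by replacing
each $Z_\Lambda$ with $(\prod_{i\in\Lambda}\Pi_i)Z_\Lambda$. For large $N$
we have $\|B^*-M\|_\W<\delta$.

The operator $\Pi_i$ multiplies the Fourier transform by
$\wh\chi((\xi+2dm_i)/N)$, where $m_i$ is dual to $\theta_i$. So
$\wh M(\xi,m)\ne0$ implies that $|\xi+2dm_i|\le2N$ for more than half of
the indices $i$. Any two such sets of indices intersect. Therefore every
section of $M$ has diameter at most $4N$.
\end{proof}

\subsection{}\label{s:prop}
We can now prove the Proposition. Fix an integer $P\ge2D/\varepsilon$. For
an atom \eqref{atom} we have $\|A(Pt,\omega)\|_\W\le CP^2$. To see this,
apply Lemma \ref{smooth} and \eqref{bern} to $g(Pt,\omega-tPa)$, and note
that multiplication by $e(P\lambda t)$ takes atoms to atoms.

Apply Lemma \ref{single} with $\varepsilon/2$ and a sufficiently small
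$\delta$. Expanding the real function $(B^*-M)(Pt,\omega)$ in atoms $A_k$,
we get
$$
B^*=M+\sum_kc_kG_k,\qquad
G_k(t,\omega)=\frac\kappa P\Re A_k\Bigl(\frac tP,\omega\Bigr),\qquad
\sum_kc_k\le\frac\varepsilon4 .
$$
Let $V$ be the function given by Lemma \ref{fixed} for the atom $\pm A_k$.
With one more variable $\theta\in\T$, put
$$
V_k^\pm(t,\omega,\omega',\theta)=V\Bigl(\frac tP,\omega,\omega'\Bigr)\,
1_{[0,1/P)+\Z}\Bigl(\theta-\frac tP\Bigr).
$$
On a progression $t+n$, $n\in\Z$, the last factor selects a single residue
class of $n$ modulo $P$. So $V_k^\pm$ is a packing function. Each of its
sections is covered by $D$ intervals of length $2/P$. Its mean over
$(\omega',\theta)$ is $w\pm G_k$, where $w(t)=2\kappa P^{-1}\phi(t/P)$.

Define the packing function $U$ by \eqref{glue}, with $B^*$ in place of $B$
and with a separate copy of $(\omega',\theta)$ for each $V_k^\pm$. Then
$$
\int_{-1}^1\E U\ge\alpha\int_{-1}^1\E B^*\ge(1-\varepsilon/2)^2
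>1-\varepsilon .
$$
By Lemma \ref{gluing}, each section of $U$ is covered by one interval of
length $L$ and $D$ intervals of length $2/P$. Increasing $L$ so that
$L\ge D$, we obtain the Proposition.

\subsection{}\label{s:iter}
Let $0<|S_0|<\infty$ and $\varepsilon>0$. Put $\Omega=\T^\N$, and split
$\N$ into infinite sets $J_1,J_2,\dots$ with $\min J_s\ge s$. It is
convenient to set $\e_0=0$ and $m_0=0$. Starting from
$F_0(t,\omega)=1_{S_0}(t)$, we construct indicator functions $F_s$ that
depend only on $t$ and on the variables with indices in
$J_1\cup\dots\cup J_s$.

Step number $s$ has two parameters, an integer $0\le i<s$ and a number
$\sigma>0$. Write the variables with indices in $J_s$ as $(\theta,z)$,
where $\theta\in\T$. Take $\tau>0$, take $U$ from the Proposition with some
$\varepsilon'$ in place of $\varepsilon$, and put
$$
F_s(t,\omega)=\sum_{y\in\theta+\Z}U(y,z)\,
F_{s-1}(t-\tau y,\ \omega-\tau y\,\e_i).
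$$
Since $U$ is a packing function, for almost every $(\theta,z)$ this is
either zero or a single translate of $F_{s-1}$. So $F_s$ is an indicator
function. With probability greater than $1-\varepsilon'$ we get a translate
with $|y|\le1$, and thus
$$
\|F_s-F_{s-1}\|_1\le\sup_{|y|\le\tau}
\|F_{s-1}(t-y,\omega-y\e_i)-F_{s-1}\|_1+2\varepsilon'\|F_{s-1}\|_1 .
$$
Choose first $\tau$, and then $\varepsilon'\le\tau\sigma$, so that this is
less than $2^{-s}\varepsilon$.

Let $m|_{J_s}=(j,m')$, and let $\tilde m$ be $m$ with these coordinates
replaced by zeros. A direct computation gives
\begin{equation}\label{product}
\wh F_s(\xi,m)=\wh F_{s-1}(\xi,\tilde m)\;
\wh U\bigl(j+\tau(\xi+m_i),\,m'\bigr).
\end{equation}
Hence $\wh F_s(\xi,m)=0$ unless
\begin{equation}\label{cond}
\xi+m_i\in\Delta_s(m|_{J_s}).
\end{equation}
Here $\Delta_s(m|_{J_s})$ is the union of a closed interval of length $L_s$
and at most $L_s$ closed \emph{exceptional} intervals of total length at
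most $\sigma$, and $L_s$ does not depend on $m$. By \eqref{product}, the
later steps preserve this restriction.

The functions $F_s$ converge in $L^1$ to an indicator function $F$ with
\begin{equation}\label{close}
\|F-1_{S_0}\|_{L^1(\R\times\Omega)}<\varepsilon .
\end{equation}
Its Fourier transform vanishes outside the closed set
$\Sigma\subset\R\times\Z^{(\N)}$ of the points satisfying \eqref{cond} for
all $s$.

It remains to choose the parameters. We group the steps into consecutive
stages $n=0,1,2,\dots$, stage $n$ consisting of $2(n+1)$ steps. By an
\emph{$n$-block} we mean a subset of $\R\times\Z^{(\N)}$ obtained by fixing
all $m_l$ with $l>n$. All steps of stage $n$ have $s>n$, so their sets
$\Delta_s(m|_{J_s})$ are constant on each $n$-block. We equip
$\R\times\Z^{(\N)}$ with the product of the Lebesgue and the counting
measures.

In the first half of stage $n$, take $i=0,1,\dots,n$ and $\sigma=1$. Within
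an $n$-block, the resulting conditions confine $\xi$ to a bounded number of
unit intervals. For each of these intervals they leave a bounded number of
values of $m_1,\dots,m_n$. So there is a number $D_n\ge1$, determined at
this moment, such that
\begin{itemize}
\item[(a)] in each $n$-block, $\Sigma$ is covered by $D_n$ segments of the
form $[x,x+1]\times\{m\}$.
\end{itemize}

In the second half, take $i=0,1,\dots,n$ again, now with
$\sigma=2^{-n}/((n+1)D_n)$. The points of the segments in (a) at which one
of the numbers $\xi+m_i$ falls into a corresponding new exceptional
interval form a set of measure at most $2^{-n}$. At the remaining points of
$\Sigma$ in the block, each of $\xi,\xi+m_1,\dots,\xi+m_n$ lies in a single
interval of bounded length. So there is a number $\ell_n$ such that
\begin{itemize}
\item[(b)] in each $n$-block, after a set of measure at most $2^{-n}$ is
removed, any two points of $\Sigma$ differ by at most $\ell_n$ in every
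coordinate.
\end{itemize}

\subsection{}
Now we return to the line. Let $0<r_1<r_2<\dots$ be an arbitrary sequence.
Note that it may be chosen after all the numbers $D_n$ are known. For a
sequence $k=(k_1,k_2,\dots)$ of positive numbers put
$$
\Psi(\xi,m)=\xi+k\cdot m .
$$
Let $\Sigma_n$ be the part of $\Sigma$ where $m_l=0$ for all $l>n$. By (a),
this set is compact. Choose the $k_n$ successively, so large that
$|\Psi|\ge n$ on $\Sigma_n\setminus\Sigma_{n-1}$ and
\begin{equation}\label{kn}
k_n>r_n+\ell_n(1+k_1+\dots+k_{n-1}).
\end{equation}
The first requirement ensures that $Q^*:=\Psi(\Sigma)=\bigcup_n\Psi(\Sigma_n)$
is closed.

Denote by $\mu_n(r)$ the supremum of the measure of the part of
$\Sigma\cap\Psi^{-1}(I)$ lying in one $n$-block, taken over all $n$-blocks
and all intervals $I$ of length $r$. By (a), $\mu_n(r)\le D_n$.

Let $n\ge1$ and $r\le r_n$. Fix an $n$-block and remove the set mentioned
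in (b). By \eqref{kn}, all the remaining points of
$\Sigma\cap\Psi^{-1}(I)$ in this block have the same coordinate $m_n$. So
they lie in one $(n-1)$-block, and
$$
\mu_n(r)\le\mu_{n-1}(r)+2^{-n}\qquad(r\le r_n).
$$
It follows that $\mu_l(r)\le D_n+1$ whenever $l\ge n$ and $r\le r_{n+1}$.
Since $|\Psi(\Sigma_l)\cap I|\le\mu_l(|I|)$, letting $l\to\infty$ we obtain
\begin{equation}\label{final}
|Q^*\cap I|\le D_n+1\quad\text{whenever }|I|\le r_{n+1}\qquad(n=0,1,\dots).
\end{equation}

The map $(t,\omega)\mapsto(t,\omega+tk)$ preserves the measure on
$\R\times\Omega$. So for almost every $\omega$ the function
$t\mapsto F(t,\omega+tk)$ is the indicator of a set $S_\omega$ of finite
measure. By \eqref{close}, $|S_\omega\triangle S_0|<\varepsilon$ for all
$\omega$ in a set of positive measure.

For fixed $x$, the Fourier coefficients of the integrable function
$\omega\mapsto\wh{1_{S_\omega}}(x)$ are $\wh F(x-k\cdot m,m)$. If
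$x\notin Q^*$, they all vanish, so $\wh{1_{S_\omega}}(x)=0$ for almost
every $\omega$. Apply this to a countable dense subset of the open set
$\R\setminus Q^*$, and use the continuity in $x$. We conclude that there is
a set $S=S_\omega$ such that
$$
|S\triangle S_0|<\varepsilon,\qquad\operatorname{spec}1_S\subset Q^* .
$$

\subsection{}\label{s:end}
To prove the first statement of the theorem, take $S_0=[0,1]$ and
$\varepsilon=\frac12$. Let $R_0>0$ be such that $h(R)\ge R$ for $R\le R_0$,
and put $\gamma=(D_0+1)/R_0$. Choose $R_0<R_1<\dots$ tending to infinity so
that $h(R_n)\ge(D_n+1)/\gamma$ for all $n\ge0$, and let $r_n=\gamma R_n$.
The spectrum $Q$ of the indicator of $\gamma S$ lies in $\gamma^{-1}Q^*$.
If $R_n\le|I|\le R_{n+1}$, then \eqref{final} gives
$$
|Q\cap I|\le\gamma^{-1}|Q^*\cap\gamma I|\le(D_n+1)/\gamma\le h(|I|).
$$
For $|I|\le R_0$ the estimate \eqref{main} is trivial. So $\gamma S$ is the
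required set.

For the second statement, put $h_1(R)=\frac12h(R/2)$ and choose
$r_n\to\infty$ with $h_1(r_n)\ge D_n+1$. By \eqref{final},
$|Q^*\cap I|\le h_1(|I|)$ for $|I|\ge r_1$. Let $\gamma=|S_0|/|S|$, so that
$|\gamma S|=|S_0|$. If the construction is run with a sufficiently small
$\varepsilon$, then $\frac12\le\gamma\le2$, and
$$
|\gamma S\triangle S_0|\le2|S\triangle S_0|+|\gamma S_0\triangle S_0|
$$
is as small as we wish. For $|I|\ge2r_1$ we have
$|\gamma^{-1}Q^*\cap I|\le2h_1(2|I|)=h(|I|)$. The theorem is proved.

\begin{remark}
By a theorem of Amit and Olevskii \cite{AO}, if the spectrum has density
zero, then $S$ must meet every periodic sequence of intervals in a set of
positive measure. So the sets above are necessarily spread over the line.

The estimate \eqref{main} concerns the measure of $Q$ itself, and the proof
uses very short intervals in an essential way. It does not give the same
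bound for the $1$-neighborhood of $Q$.
\end{remark}

\end{document}
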